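\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}

\title{Cherry flow: physical measures from difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yang's theorem that a smooth Cherry flow with a saddle
and a source has exactly one physical measure, and that almost every point lies in
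its basin. As in Yang's work, a $C^1$ vector field is enough when the divergence at
the saddle is positive. The proof rests on one identity: over the intervals of a
given invariant mass, the logarithm of the difference quotient of the return map has
mean zero. This identity replaces Liao's theory when the divergence is positive,
and it replaces the expansion and closest return estimates when it is not.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

By a \emph{Cherry flow} we mean the flow $\phi_t$ of a vector field $X$ on $\bT^2$
whose only singularities are a hyperbolic saddle $\sigma$ and a hyperbolic source
$\tilde\sigma$, and which has neither periodic orbits nor saddle connections. These
flows go back to Cherry~\cite{C}; see~\cite{PM,MSMM} for their topological theory.
We call the flow $C^r$ when $X$ is $C^r$.

The \emph{basin} of an invariant probability $m$ is the set of points $z$ whose
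empirical measures
$$
m_t(z)=\frac1t\int_0^t\delta_{\phi_s(z)}\,ds
$$
converge weakly to $m$ as $t\to+\infty$. The measure is \emph{physical} if its basin
has positive volume.

Our aim is a simple proof of the following theorem of Yang~\cite{Y}, which settled a
conjecture of Saghin and Vargas~\cite{SV}.

\begin{main}\label{main.A}
A $C^\infty$ Cherry flow has exactly one physical measure, and the basin of this
measure has full volume.
\end{main}

Let $\lambda_u>0>-\lambda_s$ be the eigenvalues of $DX(\sigma)$, and let
$\cD(\sigma)=\lambda_u-\lambda_s$ be the divergence at the saddle. Let $\Lambda$ be
the \emph{quasi-minimal set}, the closure of any non-trivial recurrent orbit. If
$\cD(\sigma)\le0$, the physical measure is $\delta_\sigma$, as was shown in~\cite{SV}.
For $\cD(\sigma)>0$, Yang proved a more precise statement under weaker regularity.

\begin{main}\label{main.B}
Let $\phi_t$ be a $C^1$ Cherry flow with $\cD(\sigma)>0$. Then there is a non-trivial
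ergodic probability $\mu$ with support $\Lambda$ whose basin has full volume. It is
non-hyperbolic: both of its Lyapunov exponents are zero.
\end{main}

Here \emph{non-trivial} means not carried by a singularity or a periodic orbit.
Before~\cite{Y}, the measure $\mu$ was known to be physical for smooth flows with
rotation number of bounded type and $\lambda_u>2\lambda_s$~\cite{SV}, and then
whenever the rotation number is of bounded type or
$\lambda_u\ge3\lambda_s$~\cite{P}.

The known proof of Theorem~\ref{main.A} has two difficult parts. For $\cD(\sigma)>0$
one needs the transverse exponent of $\mu$ to vanish. In~\cite{Y} this comes from a
theorem on flows in any dimension, proved with the scaled linear Poincar\'e flow,
$C^1$ Pesin blocks and Liao's shadowing lemma~\cite{L}. For $\cD(\sigma)\le0$ one
needs $\mu$ not to exist. In~\cite{SV} this comes from an expansion theorem of
Martens, van Strien, de Melo and Mendes~\cite{MSMM} and an estimate of the closest
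returns.

We derive both parts from one observation. The return map $f$ to a closed transversal
permutes the intervals $J$ of a fixed mass $\vep$ for its invariant measure. So
$\log|f(J)|-\log|J|$ has mean zero over these intervals. When the return time is
integrable, dominated convergence as $\vep\to0$ shows that the exponent is zero.
When $\cD(\sigma)\le0$, Jensen's inequality shows that the same identity cannot
accommodate the jump of $f$, so the return time is not integrable. No shadowing or
continued fractions are needed. We quote only the topological description of the
return map, textbook facts on differential equations and invariant measures, and
Denjoy's theorem.

The deduction of Theorem~\ref{main.B} from the vanishing exponent by a volume estimate
is Yang's idea; see~\cite[Section~4]{Y}, and the proof of~\cite[Theorem~1.2]{SV},
which is credited to him. The sign of the exponent has been studied by other methods
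for smooth interval maps~\cite{Pr,R} and for critical circle maps~\cite{FG}. The
inequality~\eqref{e.jensen} below is a form of the cross-ratio estimates that
originate with Yoccoz~\cite{Yo}. We do not treat the perturbation theorems
of~\cite{Y}.

\section{Preliminary}\label{s.preliminary}

The vector field is only assumed to be $C^1$ unless we say otherwise. The torus
carries a flat metric of total volume one.

\subsection{The return map}

We start from the classical description of a Cherry flow, as do the earlier proofs;
see~\cite{PM}, \cite[Section~7]{MSMM} and~\cite[Section~2]{SV}. It comes from the
Poincar\'e--Bendixson theorem and Poincar\'e's theory of rotation numbers, and needs
no more than $C^1$ regularity.

\begin{itemize}
\item[(F1)] There is a smooth simple closed curve $S$ transverse to $X$. The forward
orbit of any $z\ne\tilde\sigma$ either tends to $\sigma$ or meets $S$ at arbitrarily
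large times.

\item[(F2)] Exactly one point of $S$ never returns to $S$, and it lies on a stable
separatrix. Identify $S$ with $\bR/\bZ$ so that this point is $0$. Elsewhere the first
return time $\tau$ is finite, and $\inf\tau>0$. The first return map lifts to a
strictly increasing map $f:\bR\setminus\bZ\to\bR$ with $f(x+1)=f(x)+1$. The limits
$f(0^-)<f(0^+)$ represent the points where the two unstable separatrices first
meet $S$.

\item[(F3)] There are an irrational $\alpha$ and a continuous non-decreasing map
$\pi:\bR\to\bR$ with
$$
\pi(0)=0,\qquad \pi(x+1)=\pi(x)+1,\qquad \pi(f(x))=\pi(x)+\alpha .
$$
The set $\Lambda$ is the closure of the union of the orbits through $K$, where
$K\subset S$ is the set of points near which $\pi$ is not constant.
\end{itemize}

As the coordinate $x$ on $S$ we take the normalized flux of $X$ through $S$. Thus the
area spanned by $X$ and $\partial_x$ is constant along $S$. This coordinate, and hence
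$f$, is at least as smooth as $X$.

Put $h(\theta)=\min\pi^{-1}(\theta)$. The function $h$ is strictly increasing,
$h(\theta+1)=h(\theta)+1$, and $\pi(h(\theta))=\theta$. For all but countably many
$\theta$, the fibers $\pi^{-1}(\theta)$ and $\pi^{-1}(\theta+\alpha)$ are single
points and $\theta\notin\bZ$. For these $\theta$, the function $h$ is continuous at
$\theta$ and
\begin{equation}\label{e.conjugacy}
f(h(\theta))=h(\theta+\alpha).
\end{equation}
The image $\nu$ of Lebesgue measure on $\bR/\bZ$ under $h$ is therefore an
$f$-invariant probability on $S$. Its support is $K$.

\subsection{Invariant measures}

Let $\cM$ be the set of invariant probabilities of the flow with no atom at
$\tilde\sigma$. Since $\tilde\sigma$ is a repeller, every accumulation point of
$m_t(z)$ with $z\neq\tilde\sigma$ belongs to $\cM$. When $\int\tau\,d\nu<\infty$, let
$$
\mu=\frac{1}{\int\tau\,d\nu}\int_S\int_0^{\tau(x)}\delta_{\phi_t(x)}\,dt\,d\nu(x)
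$$
be the normalized suspension of $\nu$. The next statement is standard.

\begin{proposition}\label{p.measures}
If $\int\tau\,d\nu=\infty$, then $\cM=\{\delta_\sigma\}$. Otherwise
$$\cM=\{a\delta_\sigma+(1-a)\mu:\ 0\le a\le1\},$$
and $\mu$ is ergodic, non-trivial and has support $\Lambda$.
\end{proposition}

\begin{proof}
Let $m$ be a finite invariant measure with no atoms at the singularities. By (F1) and
Poincar\'e recurrence, $m$-almost every orbit meets $S$ infinitely often in both time
directions. So $m$ is the suspension of a finite $f$-invariant measure $\eta$ on $S$,
and has mass $\int\tau\,d\eta$. The measure $\pi_*\eta$ is invariant under an
irrational rotation, so it is a multiple of Lebesgue measure. Only countably many
fibers of $\pi$ are not points, so $\eta$ is a multiple of $\nu$. This gives the
description of $\cM$. The measure $\mu$ is ergodic because it is the only invariant
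probability with no atoms at the singularities. It is non-trivial because there are
no periodic orbits, and its support is $\Lambda$ by (F3).
\end{proof}

\subsection{Divergence}

Write $\cD(m)=\int\Div X\,dm$ and $M=\max|\Div X|$. Liouville's formula states that
\begin{equation}\label{e.liouville}
\log\det D\phi_t(z)=\int_0^t\Div X(\phi_s(z))\,ds=t\,\cD(m_t(z)).
\end{equation}
For $x\in S\setminus\{0\}$, the map $D\phi_{\tau(x)}(x)$ sends $X$ to $X$, and sends
$\partial_x$ to $f'(x)\partial_x$ plus a multiple of $X$. By our choice of coordinate
its determinant is $f'(x)$. Hence
\begin{equation}\label{e.derivative}
\log f'(x)=\int_0^{\tau(x)}\Div X(\phi_t(x))\,dt,\qquad |\log f'|\le M\tau .
\end{equation}
In particular $\cD(\mu)=\int\log f'\,d\nu\big/\int\tau\,d\nu$ whenever $\mu$ is
defined. The following lemma is the main step. It is proved in Section~\ref{s.zero}.

\begin{lemma}\label{l.zero}
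If $\int\tau\,d\nu<\infty$, then $\int\log f'\,d\nu=0$, and so $\cD(\mu)=0$.
\end{lemma}

For Theorem~\ref{main.A} we also need to know that $f'$ follows a power law at the
discontinuity. This is a weak form of the linearization in the appendix
of~\cite{MSMM}. We give a direct proof in Appendix~\ref{a.saddle}.

\begin{lemma}\label{l.saddle}
Suppose $X$ is $C^\infty$, and let $\beta=\lambda_s/\lambda_u-1$. Then
$$
\log f'(x)=\beta\log\big(x(1-x)\big)+b(x)\qquad(0<x<1),
$$
where $b$ has bounded variation on $(0,1)$.
\end{lemma}

\section{Proof of Lemma~\ref{l.zero}}\label{s.zero}

For non-integers $x,y$ with $x<y\le x+1$, define
$$
Q(x,y)=\log\frac{f(y)-f(x)}{y-x}.
$$
The interval $[x,y]$ is allowed to contain the discontinuity.

\begin{lemma}\label{l.identity}
For every $0<\vep<1$,
$$\int_0^1Q\big(h(\theta),h(\theta+\vep)\big)\,d\theta=0 .$$
\end{lemma}

\begin{proof}
The function $w(\theta)=\log\big(h(\theta+\vep)-h(\theta)\big)$ has period one and
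satisfies $w\le0$. It is bounded below, because $\pi$ is uniformly continuous and
increases by $\vep$ between $h(\theta)$ and $h(\theta+\vep)$. By~\eqref{e.conjugacy},
the integrand equals $w(\theta+\alpha)-w(\theta)$ almost everywhere.
\end{proof}

\begin{lemma}\label{l.domination}
There is a constant $C$ such that $|Q(x,y)|\le C(1+\tau(x))$ for all such $x$ and $y$.
\end{lemma}

\begin{proof}
The union $U$ of the curves $\phi_t(S)$ with $|t|<\min(1,\inf\tau)$ is a neighborhood
of $S$. By Gronwall's inequality, $\phi_t$ is $e^{L|t|}$-Lipschitz for some $L$. Since
$\phi_{\tau(x)}(x)\in S$, there is $C_0>0$, independent of $x$, such that
$$
\phi_{\tau(x)}(\xi)\in U\quad\text{for all }\xi\in[x,x+\delta],
\qquad\text{where }\delta=e^{-C_0(1+\tau(x))}.
$$
Each such $\xi$ returns to $S$ at some time in $(0,\tau(x)+1)$. So $[x,x+\delta]$
contains no integer, and~\eqref{e.derivative} gives $|\log f'|\le M(1+\tau(x))$ on
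this interval.

If $y\le x+\delta$, the lemma follows from the mean value theorem. If $y>x+\delta$,
then $\delta\le y-x\le1$ and, by monotonicity,
$$
\delta e^{-M(1+\tau(x))}\le f(x+\delta)-f(x)\le f(y)-f(x)\le 1 .
$$
In both cases we may take $C=C_0+M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.zero}]
For almost every $\theta$, the function $h$ is continuous at $\theta$ and
$h(\theta)\notin\bZ$. Hence
$$
Q\big(h(\theta),h(\theta+1/n)\big)\longrightarrow\log f'(h(\theta))
\qquad(n\to\infty).
$$
These functions have integral zero by Lemma~\ref{l.identity}. By
Lemma~\ref{l.domination} they are dominated by $C(1+\tau(h(\theta)))$, which is
integrable by hypothesis. So their limit has integral zero.
\end{proof}

\section{Proof of Theorem~\ref{main.B}}

\begin{proof}[Proof of Theorem~\ref{main.B}]
Each $\phi_n$ is a diffeomorphism of $\bT^2$, so $\int\det D\phi_n\,d\vol=1$. The
series $\sum_{n\ge1}n^{-2}\det D\phi_n(z)$ is therefore integrable, and converges for
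almost every $z$. Fix such a point $z\ne\tilde\sigma$. Then $\det D\phi_n(z)\le n^2$
for large $n$. Since $\Div X$ is bounded, \eqref{e.liouville} gives
$\limsup_{t\to+\infty}\cD(m_t(z))\le0$.

Let $m\in\cM$ be any accumulation point of $m_t(z)$. We have $\cD(m)\le0$, so
$m\ne\delta_\sigma$. By Proposition~\ref{p.measures}, $\int\tau\,d\nu<\infty$ and
$m=a\delta_\sigma+(1-a)\mu$ with $0\le a\le 1$. Lemma~\ref{l.zero} now gives
$$0\ge\cD(m)=a\,\cD(\sigma),$$
so $a=0$. Thus $m_t(z)\to\mu$, and the basin of $\mu$ has full volume.

It remains to find the exponents of $\mu$. The exponent in the direction of $X$ is
zero, by Poincar\'e recurrence and the identity $D\phi_t(z)X(z)=X(\phi_t(z))$.
By~\eqref{e.liouville}, the two exponents add up to $\cD(\mu)=0$.
\end{proof}

\section{Proof of Theorem~\ref{main.A}}

We first treat the remaining sign of the divergence. The statement is due to Saghin and
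Vargas~\cite[Theorem~1.1]{SV}.

\begin{proposition}\label{p.dissipative}
If $X$ is $C^\infty$ and $\cD(\sigma)\le0$, then $\int\tau\,d\nu=\infty$.
\end{proposition}

We use Denjoy's theorem in its classical form~\cite[Section~I.2]{MS}: if an
orientation-preserving $C^1$ diffeomorphism of the circle has irrational rotation
number and derivative of bounded variation, then no non-degenerate interval has
pairwise disjoint iterates. It serves only to exclude that $\pi^{-1}(0)$ is an interval.

\begin{proof}
Suppose that $\int\tau\,d\nu<\infty$, and put
$$
\Delta(x,y)=Q(x,y)-\tfrac12\big(\log f'(x)+\log f'(y)\big).
$$
By Lemmas~\ref{l.identity} and~\ref{l.zero}, for every $0<\vep<1$,
\begin{equation}\label{e.balance}
\int_0^1\Delta\big(h(\theta),h(\theta+\vep)\big)\,d\theta=0 .
\end{equation}
We split this integral according to whether the interval contains the discontinuity.

\smallskip
\emph{Intervals without the discontinuity.} In Lemma~\ref{l.saddle} we have
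$\beta\ge0$, so $\beta\log(x(1-x))$ is concave. Let $0<x<y<1$. The mean of a concave
function over $[x,y]$ is at least the mean of its two end values. Together with
Jensen's inequality this gives
\begin{equation}\label{e.jensen}
Q(x,y)\ge\frac1{y-x}\int_x^y\log f'(\xi)\,d\xi
\ge\frac{\log f'(x)+\log f'(y)}2-\Var_{[x,y]}b .
\end{equation}
For $0<\theta<1$ let $V(\theta)$ be the variation of $b$ on $(0,h(\theta)]$. Then
$0\le V\le V_0$, where $V_0$ is the total variation of $b$. By~\eqref{e.jensen},
$$
\int_0^{1-\vep}\Delta\big(h(\theta),h(\theta+\vep)\big)\,d\theta
\ge-\int_0^{1-\vep}\big(V(\theta+\vep)-V(\theta)\big)\,d\theta\ge-\vep V_0 .
$$

\smallskip
\emph{Intervals with the discontinuity.} By~\eqref{e.balance} and periodicity, the
integral over $(-\vep,0)$ is at most $\vep V_0$. So there is $\theta\in(-\vep,0)$
such that $x_\vep=h(\theta)$ and $y_\vep=h(\theta+\vep)$ satisfy
$\Delta(x_\vep,y_\vep)\le V_0$. Since $x_\vep<0<y_\vep$, this implies
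\begin{equation}\label{e.jump}
(y_\vep-x_\vep)\sqrt{f'(x_\vep)f'(y_\vep)}\ \ge\ e^{-V_0}\big(f(0^+)-f(0^-)\big)>0 .
\end{equation}
Write $\pi^{-1}(0)=[p,q]$. As $\vep\to0$, the point $x_\vep$ tends to $p$ from the
left and $y_\vep$ tends to $q$ from the right. The function $f'=(x(1-x))^\beta e^{b}$
has bounded variation on $(0,1)$, so it has finite one-sided limits everywhere.
Hence~\eqref{e.jump} forces
$$p<q,\qquad f'(p^-)>0,\qquad f'(q^+)>0 .$$

We may therefore replace $f$ on $[p,q]$ by a smooth diffeomorphism onto
$[f(p^-),f(q^+)]$ with end derivatives $f'(p^-)$ and $f'(q^+)$, and do the same on the
integer translates of $[p,q]$. The result $F$ is a lift of a $C^1$ circle
diffeomorphism whose derivative has bounded variation. It still satisfies
$\pi\circ F=\pi+\alpha$, because $\pi(f(p^-))=\pi(f(q^+))=\alpha$. So its rotation
number is $\alpha$, and the iterates of $[p,q]$ are pairwise disjoint on the circle.
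This contradicts Denjoy's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.A}]
If $\cD(\sigma)>0$, the basin of $\mu$ has full volume by Theorem~\ref{main.B}. If
$\cD(\sigma)\le0$, then $\cM=\{\delta_\sigma\}$ by Propositions~\ref{p.dissipative}
and~\ref{p.measures}, so the basin of $\delta_\sigma$ is
$\bT^2\setminus\{\tilde\sigma\}$. Distinct measures have disjoint basins, so in either
case there is no other physical measure.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{l.saddle}}\label{a.saddle}

\begin{proof}[Proof of Lemma~\ref{l.saddle}]
The function $b$ is smooth on $(0,1)$ and the two ends play symmetric roles, so we
consider only small $x>0$. On a neighborhood of $\sigma$ disjoint from $S$, choose
smooth coordinates $(u,v)$ in which the local stable and unstable manifolds are
$\{u=0\}$ and $\{v=0\}$. Dividing $X$ by a positive smooth function does not change its
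orbits, and brings it to the form
$$
Y=u\,\partial_u-v\,k(u,v)\,\partial_v,\qquad k>0,\quad k(0,0)=1+\beta ,
$$
with $k$ smooth. After rescaling and reflecting the axes, we may assume that the chart
contains $[0,1]^2$ and that the orbits of small $x>0$ cross this square.

For $0<s\le1$, let $\gamma_s$ be the orbit arc of $Y$ from $(s,1)$ to the point
$(1,P(s))$ where it leaves the square. It takes time $-\log s$. For small $x>0$ we have
$f=\psi_2\circ P\circ\psi_1$, where $\psi_1$ and $\psi_2$ are the transition maps along
compact arcs of the separatrices. They are smooth diffeomorphisms near $0$, and
$\psi_1(0)=0$. In particular $\log|\psi_1'|$, $\log|\psi_2'|$ and $\log(\psi_1(x)/x)$
are smooth near $0$. Since $P$ is increasing and bounded, it suffices to show that
$\log P'(s)-\beta\log s$ has bounded variation on $(0,1]$.

The divergence of $Y$ in these coordinates is $-\beta$ at the origin. So we can write
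$\Div Y=-\beta+ug_1+vg_2$ with $g_1,g_2$ smooth. In other words,
$$
\Div Y=-\beta+\omega(Y),\qquad\text{where }\ \omega=g_1\,du-\frac{g_2}{k}\,dv
$$
is a smooth form on the closed square. The flux density of $Y$ is $k(s,1)$ on the top
side and $1$ on the right side. As in~\eqref{e.derivative}, Liouville's formula gives
$$
\log P'(s)=\log k(s,1)+\beta\log s+\int_{\gamma_s}\omega .
$$
The first term is smooth on $[0,1]$. For $s<s'$, let $R(s,s')$ be the part of the
square between $\gamma_s$ and $\gamma_{s'}$. By Green's formula, there is a constant
$C$, depending only on $\omega$, such that
$$
\Big|\int_{\gamma_{s'}}\omega-\int_{\gamma_s}\omega\Big|
\le C\Big(\operatorname{area}R(s,s')+(s'-s)+\big(P(s')-P(s)\big)\Big).
$$
Over any partition, each of the three terms in the bracket sums to at most $1$. So
$s\mapsto\int_{\gamma_s}\omega$ has variation at most $3C$.
\end{proof}

\end{document}
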